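\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\kos}[2]{\operatorname{K}[#1;#2]}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\fe}{{}^{f^{e}}\!}
\newcommand{\sfD}{\mathsf D}
\newcommand{\bsx}{\boldsymbol{x}}
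\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Finite flat dimension and a single iterate of Frobenius]{How much vanishing of Tor does a single iterate of Frobenius need to detect finite flat dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a Cohen-Macaulay local ring of prime characteristic $p$, and let $e,n$ be positive integers. It is proved that an $R$-module $M$ has finite flat dimension once $\Tor^R_i(M,\fe R)=0$ for $\dim R+n$ consecutive positive values of $i$, provided each localization of $R$ has an Artinian reduction of Loewy length at most $(n+1)(p^e-1)+1$. It is also proved that this fails for Loewy length $(n+1)(p^e-1)+3$. In particular, for fixed $p$ and $e$, no number of consecutive vanishings that depends only on $\dim R$ detects finite flat dimension, even over Artinian rings.
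\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring of prime characteristic $p$, with Frobenius endomorphism $f$, and let $\fe R$ denote $R$ with scalars acting through $f^e$. Starting with Kunz's characterization of regularity~\cite{Ku}, many results have shown that these modules can stand in for the residue field in homological tests. For finitely generated modules, the tests for finite projective dimension are due to Peskine and Szpiro~\cite{PS}, Herzog~\cite{He}, and Koh and Lee~\cite{KL}. Arbitrary modules were taken up by Marley and Webb~\cite{MW}. Our point of departure is the following theorem of Dailey, Iyengar, and Marley~\cite[Theorem 1.1]{DIM}.

\medskip

\emph{Let $M$ be an $R$-complex with $s:=\sup\hh_*(M)$ finite. If $M$ has finite flat dimension, then $\Tor^R_i(M,\fe R)=0$ whenever $i>s$ and $e>0$. Conversely, $M$ has finite flat dimension if these modules vanish for $\dim R+1$ fixed consecutive values of $i\ge s$ and infinitely many $e$. For $R$ Cohen-Macaulay of multiplicity $e(R)$, one $e$ with $p^e\ge e(R)$ is enough.}

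\medskip

Funk and Marley~\cite{FM} lowered $\dim R+1$ to $\dim R$ in positive dimension. Celikbas, Sadeghi, and Yao~\cite{CSY} allowed Frobenius twists of certain Cohen-Macaulay modules in place of $\fe R$. Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz~\cite{BILMP} showed that $\fe R$ finitely builds the residue field when $p^e$ exceeds the codepth of $R$. All these results ask that $e$ be large relative to $R$. Over a complete intersection, by contrast, one vanishing for one arbitrary $e\ge1$ suffices; see Avramov and Miller~\cite{AM}, and \cite{FM} for arbitrary modules.

We fix an arbitrary $e\ge 1$ and ask how many consecutive vanishings are needed. The answer involves the invariant $c(R)$ of \cite{DIM}, recalled in Section~\ref{sec:local}. When $R$ is Cohen-Macaulay, $c(R)$ is the least Loewy length of a quotient of $R$ by a system of parameters.

\begin{theorem}
\label{th:main}
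Let $R$ be a Noetherian local ring of prime characteristic $p$ and dimension $d$. Fix integers $e,n\ge1$, set $q:=p^e$, and assume one of the following:
\begin{enumerate}[\quad\rm(a)]
\item $c(R_\fp)\le n(q-1)+1$ for each $\fp\in\Spec R$.
\item $R$ is Cohen-Macaulay and $c(R_\fp)\le (n+1)(q-1)+1$ for each $\fp\in\Spec R$.
\item $R$ is Cohen-Macaulay and $e(R)\le (n+1)(q-1)+1$.
\end{enumerate}
Then an $R$-complex $M$ with $s:=\sup\hh_*(M)$ finite has finite flat dimension if and only if, for some $t\ge s$, one has $\Tor^R_i(M,\fe R)=0$ for $t\le i<t+d+n$.
\end{theorem}

Already for $n=1$, part (c) relaxes the condition $e(R)\le q$ of \cite{DIM} to $e(R)\le 2q-1$. The Cohen-Macaulay theorem of \cite{FM} corresponds to the value $n=0$. One might hope that, as for complete intersections, no hypothesis on $c(R)$ is needed. Our second result shows that one is needed, and that the bound in (b) is nearly optimal.

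\begin{theorem}
\label{th:sharp}
Fix a prime $p$ and integers $e,n\ge1$, and set $q:=p^e$. For each $d$ with $0\le d\le (n+1)(q-1)+1$ there is a Cohen-Macaulay local ring $R$ of characteristic $p$ and dimension $d$, regular on its punctured spectrum and with
\[
c(R)\le (n+1)(q-1)+3,
\]
and an $R$-module $M$ of infinite flat dimension such that
\[
\Tor^R_i(M,\fe R)=0\quad\text{for }1\le i\le d+n.
\]
\end{theorem}

Letting $n$ grow, one sees that for every $p$, $e$, and $d$ the number of vanishings required is unbounded among rings of dimension $d$. For $d\ge 2$ the examples are normal domains with an isolated singularity.

In dimension zero the two theorems can be summarized as follows. Given $c\ge q+1$, let $\nu$ be the least number such that, over every Artinian local ring $(R,\fm)$ of characteristic $p$ with $\fm^c=0$, vanishing of $\Tor^R_i(M,\fe R)$ for $\nu$ consecutive positive $i$ forces a module $M$ to be flat. Then
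\[
\Bigl\lfloor\frac{c-3}{q-1}\Bigr\rfloor\le\nu\le\Bigl\lfloor\frac{c-2}{q-1}\Bigr\rfloor .
\]
This determines $\nu$ unless $q-1$ divides $c-2$, when two adjacent values remain; we have not been able to decide between them. Also, the modules in Theorem~\ref{th:sharp} arise from a limit process and are not claimed to be finitely generated. For earlier examples of nonrigidity of Frobenius, in dimension at least three, see Dao, Li, and Miller~\cite{DLM}.

Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. The outline is that of \cite{DIM}, and the new input is a comparison map between a resolution of the residue field and a Frobenius twist of the Koszul complex. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:examples}, using Veronese subrings of general complete intersections.

\section{Homotopical Loewy length and Frobenius}
\label{sec:local}

In this section $(R,\fm,k)$ is a Noetherian local ring of characteristic $p$, and $q=p^e$ with $e\ge1$. For an $R$-complex $V$, its restriction of scalars along $f^e$ is denoted $\fe V$. The symbol $\simeq$ indicates an isomorphism in the derived category $\sfD(R)$, and $\kos{\bsx}R$ is the Koszul complex on a sequence $\bsx$.

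As in \cite{DIM}, let $c(R)$ be the least integer $c$ for which there exist a system of parameters $\bsx$ and an $R$-complex $V\simeq\kos{\bsx}R$ with $\fm^cV=0$. In the language of \cite{AIM}, this is the least homotopical Loewy length of such a Koszul complex. It is finite by \cite[Proposition 2.1]{DIM}.

The proof of the next result uses Frobenius on a simplicial algebra, a device also employed in \cite{BILMP}. The algebra in question is a simplicial analogue of the derived varieties of complexes of Kapranov and Pimenov~\cite{KP}.

\begin{proposition}
\label{pr:comparison}
Let $X$ be the minimal free resolution of $k$ and $K$ the Koszul complex on a finite generating set for $\fm$. There is a morphism of $R$-complexes $\gamma\colon X\to\fe K$ with $\gamma(1)=1$ and
\[
\gamma(X_i)\subseteq \fe\bigl(\fm^{i(q-1)}K_i\bigr)\quad\text{for all }i\ge0.
\]
\end{proposition}

\begin{proof}
Choose a basis of each $X_i$, taking $1$ for $X_0=R$. The letters $u,u',v$ denote basis elements, and $|u|$ is the degree of $u$. Write $\partial u=\sum_{|v|=|u|-1}\xi_{uv}v$, with $\xi_{uv}\in\fm$.

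We use an auxiliary grading by \emph{weights}, which are finitely supported sequences $\alpha=(\alpha_1,\alpha_2,\dots)$ of nonnegative integers. Set
\[
\|\alpha\|:=\tfrac12\sum_l\min\{\alpha_l,2\},\qquad\text{so that}\qquad \|\alpha+\beta\|\le\|\alpha\|+\|\beta\|.
\]
For $|u|>|v|$, let $\varepsilon_{uv}$ be the weight equal to $1$ in places $|v|+1,\dots,|u|$ and to $0$ elsewhere.

Let $P$ be the polynomial ring over $\FF_p$ on variables $x_{uv}$ of weight $\varepsilon_{uv}$, for $|u|=|v|+1$. Starting from $P$, we build a simplicial commutative $P$-algebra $A$ by adjoining variables to kill cycles; see \cite[Section 4]{Iy}. Its normalized chain complex $NA$ is a DG algebra under the shuffle product. For $l=2,3,\dots$ in turn, and each pair with $|u|-|v|=l$, adjoin a variable $x_{uv}$ of simplicial degree $l-1$ and weight $\varepsilon_{uv}$, with
\begin{equation}
\label{eq:MC}
\partial x_{uv}=\sum_{|u|>|u'|>|v|}(-1)^{|u|-|u'|}x_{uu'}x_{u'v}\quad\text{in }NA.
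\end{equation}
This is possible because the right side is a cycle, by the Leibniz rule and the relations for smaller $l$. Since $\partial^2=0$ on $X$, the map $P\to R$ with $x_{uv}\mapsto\xi_{uv}$ extends to a morphism of DG algebras $NA\to R$.

Set $\overline A:=A\otimes_P\FF_p$. We claim that
\begin{equation}
\label{eq:conn}
\hh_i(N\overline A)_\alpha=0\quad\text{for }i<\|\alpha\|.
\end{equation}
The algebra $\overline A$ is obtained from $\FF_p$ by adjoining the variables with $l\ge2$, and only finitely many of them contribute to a given weight. So it suffices to show that \eqref{eq:conn} persists when one such variable $x$, of degree $l-1$ and weight $\varepsilon$, is adjoined to a simplicial algebra $A'$. Filtering by degree in $x$ and its degeneracies gives subquotients $A'\otimes_{\FF_p}\Sym^jE$, where $E$ is the simplicial vector space whose normalization is $\FF_p x$. The complex $\Sym^jE$ has weight $j\varepsilon$, and for $j\ge1$ it is zero in degrees below $l-1$. For $j\ge2$ it has no homology in degree $l-1$ either, since $x^j$ is, up to sign, the boundary of $(s_0x)^{j-1}s_1x$. One has $\|\varepsilon\|=l/2\le l-1$, and $\|j\varepsilon\|=l$ for $j\ge2$. Thus each $\Sym^jE$ satisfies \eqref{eq:conn}. The claim follows from the Eilenberg-Zilber and K\"unneth theorems and the subadditivity of $\|\cdot\|$.

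Let $K^P$ be the Koszul complex on the variables of $P$, and set $D:=NA\otimes_PK^P$. As $NA$ is a nonnegative complex of projective $P$-modules, $D$ is quasi-isomorphic to $N\overline A$. The $q$th power map on $A$ induces an endomorphism $\phi$ of the DG algebra $NA$ that multiplies weights by $q$. Set $g_1:=1\in D$. By induction on $|u|$ we choose $g_u\in D_{|u|}$, of weight $q\varepsilon_{u1}$, with
\[
\partial g_u=\sum_{|v|<|u|}\phi(x_{uv})g_v.
\]
Indeed, the right side is a cycle by \eqref{eq:MC}. Its degree is $|u|-1$ while $\|q\varepsilon_{u1}\|=|u|$, so it is a boundary by \eqref{eq:conn}.

As each $\xi_{uv}$ is a boundary in $K$, the map $P\to R$ extends to a morphism of DG algebras $K^P\to K$. Together with $NA\to R$ this gives a morphism $D\to K$. Let $\gamma(u)$ be the image of $g_u$. Then $\partial\gamma(u)=\sum_v\xi_{uv}^q\gamma(v)$, so these elements define a morphism $\gamma\colon X\to\fe K$. If $|u|=i$, only the component of $g_u$ in $K^P_i$ contributes to $\gamma(u)$. The entries of its weight add up to $qi$, so its coefficients are forms of degree $qi-i$ in the variables of $P$. These map into $\fm^{i(q-1)}$.
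\end{proof}

For $n=1$, the lemma below is contained in \cite[Section 2]{DIM}.

\begin{lemma}
\label{le:general}
Let $n\ge1$ satisfy $c(R)\le n(q-1)+1$. If $M$ is an $R$-complex and $j$ is an integer with $\Tor^R_i(M,\fe R)=0$ for $j-\dim R-n<i\le j$, then $\Tor^R_j(M,k)=0$.
\end{lemma}

\begin{proof}
Choose a system of parameters $\bsx$ and $V\simeq\kos{\bsx}R$ with $\fm^{n(q-1)+1}V=0$. With notation as in Proposition~\ref{pr:comparison}, set $C:=K_{<n}\otimes_RV$. In $\sfD(R)$ this is isomorphic to a complex of free modules in degrees $0,\dots,\dim R+n-1$, so the hypothesis gives $\Tor^R_j(M,\fe C)=0$.

Let $y\in V_0$ be a cycle whose class generates $\hh_0(V)\cong R/(\bsx)$. Send $u\in X_i$ to $\gamma(u)\otimes y$ if $i<n$, and to $0$ otherwise. This is a morphism of complexes $X\to\fe C$, because for $u\in X_n$ the element $\gamma(\partial u)=\partial\gamma(u)$ lies in $\fm^{n(q-1)+1}K_{n-1}$.

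The complex $C$ has no homology in negative degrees, and $\hh_0(C)$ is a nonzero cyclic module generated by the class of $1\otimes y$. So there is a morphism $C\to k$ in $\sfD(R)$ taking that class to $1$. The composite $k\simeq X\to\fe C\to\fe k$ is a nonzero map of $k$-vector spaces, hence split injective. Thus $k$ is a direct summand of $\fe C$ in $\sfD(R)$, and the result follows.
\end{proof}

Over a Cohen-Macaulay ring the bound on $c(R)$ can be raised by $q-1$.

\begin{lemma}
\label{le:CM}
When $R$ is Cohen-Macaulay, the conclusion of Lemma~\ref{le:general} holds for each $n\ge1$ with $c(R)\le(n+1)(q-1)+1$.
\end{lemma}

\begin{proof}
Choose a system of parameters $\bsx$ with $\fm^{c(R)}\subseteq(\bsx)$. Since $\kos{\bsx}R$ resolves $R/(\bsx)$, the hypothesis gives $\Tor^R_i(M,\fe(R/(\bsx)))=0$ for $j-n<i\le j$. Replacing $R$ by $R/(\bsx)$ and $M$ by $M\lotimes_RR/(\bsx)$, we may assume that $\fm^{n(q-1)+q}=0$.

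As $\fm$ is nilpotent, any complex of free $R$-modules is the direct sum of a contractible complex and a complex $G$ of free modules with $\partial G\subseteq\fm G$. Let $G$ be obtained in this way from a semifree resolution of $M$. We must show that $G_j=0$. View $L:=G\otimes_R\fe R$ as a complex of free $R$-modules through the second factor. Then $\partial L\subseteq\fm^qL$, and $\hh_i(L)=0$ for $j-n<i\le j$.

Fix $g\in G_{j+1}$. Its residue class is a cycle in $G\otimes_Rk$, and so lifts to a cycle in $G\otimes_RX$. Applying $G\otimes_R\gamma$ yields a cycle $\sum_iz_i$ in $L\otimes_RK$ with
\[
z_i\in\fm^{i(q-1)}L_{j+1-i}\otimes_RK_i\qquad\text{and}\qquad z_0\equiv g\otimes1 \pmod{\fm L}.
\]
The boundary of $z_0+\dots+z_n$ is $(\partial^L\otimes 1)(z_n)$, which is zero because $\fm^{n(q-1)+q}=0$. As $L$ is exact in degree $j+1-n$, one has $z_n=(\partial^L\otimes1)(y)$ for some $y\in L\otimes_RK_n$. Subtracting $\partial y$ gives a cycle in $L\otimes_RK_{<n}$. Repeating this in degrees $j+2-n,\dots,j$, we reach a cycle in $L_{j+1}\otimes_RK_0=L_{j+1}$. It is still congruent to $g\otimes1$ modulo $\fm L$, since $\partial K\subseteq\fm K$.

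Thus the cycles generate $L_{j+1}$ modulo the nilpotent ideal $\fm$, so $\partial^L_{j+1}=0$. Exactness in degree $j$ then makes $\partial^L_j$ injective. But this map kills the socle of $L_j$. Hence $L_j=0$, and so $G_j=0$.
\end{proof}

\section{Finite flat dimension}
\label{sec:proof}

As in \cite{DIM}, we pass from residue fields to flat dimension by means of a theorem of Christensen, Iyengar, and Marley~\cite[Theorem 4.1]{CIM}.

\begin{remark}
\label{re:CIM}
A complex $M$ over a Noetherian ring $R$ has finite flat dimension provided some integer $j\ge\sup\hh_*(M)+\dim R$ satisfies $\Tor^{R_\fp}_j(M_\fp,k(\fp))=0$ for every prime $\fp$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $M$ has finite flat dimension, one can take $t=s+1$, by the theorem of \cite{DIM} quoted in the introduction.

Conversely, assume the stated vanishing and set $j:=t+d+n-1$, so that $j\ge s+d$. Localizing at a prime $\fp$ gives
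\[
\Tor^{R_\fp}_i(M_\fp,\fe(R_\fp))=0\quad\text{for }j-\dim R_\fp-n<i\le j.
\]
Lemma~\ref{le:general} in case (a), and Lemma~\ref{le:CM} in case (b), yield $\Tor^{R_\fp}_j(M_\fp,k(\fp))=0$. Now Remark~\ref{re:CIM} applies.

In case (c), pass to the faithfully flat extension $R[y]_{\fm R[y]}$, where $\fm$ is the maximal ideal of $R$. It is Cohen-Macaulay of the same dimension and multiplicity, the vanishing of Tor ascends to it, and finiteness of flat dimension descends from it. So we may assume the residue field is infinite. Then $c(R_\fp)\le e(R)$ for each $\fp$, by \cite[Lemma 2.2]{DIM}, and we are in case (b).
\end{proof}

For some classes of rings the theorem does give a bound in terms of the dimension alone.

\begin{remark}
Let $R$ be Cohen-Macaulay and $F$-pure, of dimension $d\ge2$ and with infinite residue field. Huneke and Watanabe~\cite{HW} show that a minimal reduction of the maximal ideal $\fm$ contains $\fm^{d+1}$. The same applies to each $R_\fp$, so $c(R_\fp)\le d+1$. Taking $n=d-1$ in Theorem~\ref{th:main}(b), one finds that $2d-1$ consecutive vanishings suffice, for any $e\ge1$.
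\end{remark}

\section{Veronese subrings}
\label{sec:examples}

This section contains the proof of Theorem~\ref{th:sharp}. The ring will be a Veronese subring of a complete intersection with many equations, of degree small compared with the order of the Veronese. We sort the twists and shifts of the ring and of the summands of its Frobenius twist into two classes. One class has no maps to the residue field, the other has no maps from it, and there are essentially no extensions of the first class by the second.

Let $k$ be an algebraically closed field of characteristic $p$, and $Q:=k[x_1,\dots,x_r]$ with the standard grading. Fix $m\ge1$. For a graded $Q$-module $Z$ set
\[
Z^\circ:=\bigoplus_{j\in\mathbb Z}Z_{jm},
\]
which is a module over $S:=Q^\circ$, graded by $m\mathbb Z$. In this section $\Hom$ and $\Ext$ refer to \emph{degree-preserving} maps, and $\reg$ is Castelnuovo-Mumford regularity over $Q$. We begin by comparing extensions over $Q$ and over $S$.

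\begin{lemma}
\label{le:veronese}
Let $Y$ be a graded $Q$-module, and let $d,w,h$ be integers such that for $j\le w+1$ one has
\begin{equation}
\label{eq:depth}
\Ext^j_Q(k(-u),Y)=0\quad\text{whenever $j<d$ or $u<hm$.}
\end{equation}
Let $Z$ be a finitely generated graded $Q$-module, and let $g,i$ be integers with $0\le i\le w$ and $g+i+1-d\le h$. Then $\Ext^i_Q(Z,Y)\cong\Ext^i_S(Z^\circ,Y^\circ)$ in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $\reg Z\le gm$.
\item The terms $F_0,\dots,F_{i+1}$ of the minimal free resolution $F$ of $Z$ are generated in degrees at most $gm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $Z^0:=Z$. Given $Z^l$ with $\reg Z^l\le(g+l)m$, consider the natural map
\[
E_l:=Q\otimes_k\bigoplus_{j\le g+l}(Z^l)_{jm}\longrightarrow Z^l.
\]
Let $C^l$ be its cokernel and $Z^{l+1}$ its kernel. The module $C^l$ vanishes in degrees $\ge(g+l)m$ and in degrees divisible by $m$. Hence the image of the map has regularity at most $(g+l)m$, and
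\[
\reg Z^{l+1}\le(g+l)m+1\le(g+l+1)m.
\]
So the construction can be iterated. Splicing yields a complex $E$ of free $Q$-modules and a morphism $E\to Z$, whose cone $C$ has $\hh_l(C)\cong C^l$. Then $E^\circ$ is a free resolution of $Z^\circ$ over $S$, and $\Hom_Q(E,Y)=\Hom_S(E^\circ,Y^\circ)$.

It remains to see that $\Ext^i_Q(C,Y)=0=\Ext^{i+1}_Q(C,Y)$. For that it suffices to have $\Ext^j_Q(C^l,Y)=0$ whenever $j+l\le i+1$. The module $C^l$ has finite length, and if $j\ge d$ it lies in degrees less than $(g+l)m\le hm$. In either case \eqref{eq:depth} gives the vanishing.

(2) By (1), for $l\le i+1$ one has $\Hom_Q(F_l,Y)=\Hom_S(F_l^\circ,Y^\circ)$, and $\Ext^j_S(F_l^\circ,Y^\circ)=0$ for $1\le j\le i$. Hence the resolution $F^\circ$ of $Z^\circ$ computes $\Ext^i_S(Z^\circ,Y^\circ)$, and the result is $\Ext^i_Q(Z,Y)$.
\end{proof}

Now let $q$, $n$, and $d$ be as in Theorem~\ref{th:sharp}, and set
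\[
w:=d+n,\qquad b:=(n+1)(q-1)+2-d\ge1,\qquad r:=(bq+1)(w+2).
\]
For a graded $Q$-module $Z$, let $Z'$ be the graded $Q$-module with $Z'_u:=Z_{qu}$, on which $Q$ acts through $f^e$. This defines an exact functor. The module $Q'$ is free on the monomials $x^\alpha$ with $0\le\alpha_i<q$ and $q\mid\sum_i\alpha_i$. Their degrees in $Q'$ lie in $[0,r)$.

\begin{lemma}
\label{le:generic}
For each sufficiently large multiple $\delta$ of $q$, there is a regular sequence $\theta_1,\dots,\theta_{r-d}$ in $Q_\delta$ such that, for $B:=Q/(\theta_1,\dots,\theta_{r-d})$, the scheme $\Proj B$ is smooth (or empty) and $\Hom_Q(B',B')=k$.
\end{lemma}

\begin{proof}
Write $\theta_l=\sum_\alpha\theta_{l\alpha}^qx^\alpha$ in the basis above. Consider the condition that the forms $\theta_{l\alpha}$ admit no nontrivial linear relation with coefficients that are polynomials of degree less than $r$. It is Zariski open. It can be met when $\delta$ is large: take the $\theta_{l\alpha}$ to be monomials in $x_1,x_2$ in which the exponents of $x_1$ are distinct multiples of $r$. By Bertini's theorem, a general choice meets this condition, is a regular sequence, and defines a smooth scheme.

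An endomorphism of $B'$ lifts to an endomorphism of $Q'$, whose matrix $(D_{\beta\alpha})$ has entries of degree less than $r$. The lift preserves the kernel of $Q'\to B'$, which in degree $\delta/q$ is spanned by the $\theta_l$. Applying it to $\theta_1$ therefore gives scalars $\lambda_l\in k$ with
\[
\sum_\alpha D_{\beta\alpha}\theta_{1\alpha}=\sum_l\lambda_l\theta_{l\beta}\quad\text{for all }\beta.
\]
Our condition forces $(D_{\beta\alpha})$ to be $\lambda_1$ times the identity.
\end{proof}

Fix such a ring $B$ with $\delta>qr$, and set
\[
\mu:=(w+2)\delta,\qquad m:=q\mu,\qquad a:=(r-d)\delta-r.
\]
Thus $B$ is Gorenstein of dimension $d$, with canonical module $B(a)$. Since $(r-w-1)\delta=bq\mu+\delta$ and $r\delta=(bq+1)\mu$, one has
\begin{equation}
\label{eq:numbers}
\begin{gathered}
(r-w-1)\delta/q-r>b\mu,\qquad (r-w-1)\delta-r>(b+1)\mu,\\
m<a<(b+1)m.
\end{gathered}
\end{equation}
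Put $\epsilon(B'):=0$ and $\epsilon(B):=1$.

\begin{lemma}
\label{le:degrees}
Let $Z$ be $B$ or $B'$.
\begin{enumerate}[\quad\rm(1)]
\item $Z$ lies in degrees $\ge0$, and the terms $F_0,\dots,F_{w+1}$ of its minimal free resolution over $Q$ are generated in degrees less than $\mu$.
\item For $j\le w+1$ one has $\Ext^j_Q(k(-u),Z)=0$ if $j<d$ or $u<(b+\epsilon(Z))\mu$.
\item $\Ext^j_Q(B',B(u))=0$ if $u+j\delta\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex on the $\theta_l$ resolves $B$. It has length $r-d$, and its $l$th term is generated in degree $l\delta$. Applying $(-)'$ gives a free resolution of $B'$ of the same length, whose $l$th term is generated in degrees in $[l\delta/q,\,l\delta/q+r)$. This proves (1). It also proves (2), given \eqref{eq:numbers} and the isomorphism $\Ext^j_Q(k(-u),Z)\cong\Tor^Q_{r-j}(k,Z)_{u+r}$.

For (3), note that $B'$ is a maximal Cohen-Macaulay module over the Gorenstein ring $B$, and that the graded module $\bigoplus_v\Ext^j_Q(B,B(v))$ is a sum of copies of $B(j\delta)$. So the change of rings spectral sequence collapses, and $\Ext^j_Q(B',B(u))$ is a sum of copies of $\Hom_B(B',B(v))$, with $v:=u+j\delta$. By local duality the latter is dual to
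\[
\hh^d_{Q_+}(B')_{a-v}=\hh^d_{Q_+}(B)_{q(a-v)}.
\]
This is zero, because $q(a-v)\ge qa-m>a$ by \eqref{eq:numbers}.
\end{proof}

Let $\sfD$ be the derived category of graded $S$-modules, where $[i]$ places a module in homological degree $i$. Consider the objects
\[
Z(t\mu)^\circ[i]\qquad\text{with }Z\in\{B,B'\},\quad t\in\mathbb Z,\quad 0\le i\le w-1.
\]
Call such an object \emph{high} if $t+i\le q+\epsilon(Z)$, and \emph{low} otherwise.

\begin{proposition}
\label{pr:sort}
Let $P_1$ be low and $P_2$ high.
\begin{enumerate}[\quad\rm(1)]
\item $\Hom_\sfD(P_1,k)=0$.
\item $\Hom_\sfD(k,P_2)=0$.
\item Either $\Hom_\sfD(P_1,P_2[1])=0$, or $P_1=P_2[1]$ and $\Hom_\sfD(P_2,P_2)=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $l=1,2$ write $P_l=Y_l^\circ[i_l]$, where $Y_l=Z_l(t_l\mu)$, and set $\epsilon_l:=\epsilon(Z_l)$. As $t_1\ge q+1-i_1$, Lemma~\ref{le:degrees}(1) shows that the first $w+2$ terms of the minimal free resolution of $Y_1$ are generated in degrees less than
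\begin{equation}
\label{eq:low}
(1-t_1)\mu\le(i_1-q)\mu\le(i_1-1)m.
\end{equation}
On the other hand, the definition of $b$ gives the equality in
\[
b+\epsilon_2-t_2\ge b-q+i_2=(i_2+1-d)q+(w-1-i_2)(q-1)\ge(i_2+1-d)q.
\]
So by Lemma~\ref{le:degrees}(2), the module $Y_2$ satisfies \eqref{eq:depth} with $h:=i_2+1-d$.

(1) This is clear if $i_1>0$. If $i_1=0$, then $Y_1$ is generated in degrees at most $-m$, by \eqref{eq:low}. Hence $(Y_1^\circ)_0=S_m(Y_1^\circ)_{-m}$, and $\Hom_S(Y_1^\circ,k)=0$.

(2) Lemma~\ref{le:veronese}(1), with $Z=k$ and $g=0$, gives $\Hom_\sfD(k,P_2)\cong\Ext^{i_2}_Q(k,Y_2)$. This is zero by \eqref{eq:depth}, for either $i_2<d$ or $h>0$.

(3) Set $j:=i_2+1-i_1$ and $\tau:=t_2-t_1$. One has $j\le w$, and we may assume $j\ge0$. By \eqref{eq:low}, Lemma~\ref{le:veronese}(2) applies with $g=i_1-1$, and gives
\[
\Hom_\sfD(P_1,P_2[1])\cong\Ext^j_Q(Z_1,Z_2(\tau\mu)).
\]
If $\tau<0$, this is zero by Lemma~\ref{le:degrees}(1). Assume $\tau\ge0$. Since $P_1$ is low and $P_2$ is high, $\tau+j\le\epsilon_2-\epsilon_1$. This leaves two cases. In the first, $Z_1=B'$, $Z_2=B$, and $\tau+j\le1$; then the group vanishes by Lemma~\ref{le:degrees}(3), as $\delta\le\mu$. In the second, $Z_1=Z_2$ and $\tau=j=0$; then $P_1=P_2[1]$, and the group is $\Hom_Q(Z_1,Z_1)$. This equals $k$, evidently for $B$ and by Lemma~\ref{le:generic} for $B'$.
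\end{proof}

The next step uses the familiar procedure of killing maps by iterated cones; compare Rickard's construction of idempotent modules~\cite{Ri}. The point is that the residue field survives it.

\begin{proposition}
\label{pr:limit}
There is a complex $X$ of graded $S$-modules, with bounded homology, such that $\Hom_\sfD(k,X)\ne0$ and $\Hom_\sfD(P,X)=0$ for every high or low object $P$.
\end{proposition}

\begin{proof}
List the high objects in a sequence $P^0,P^1,\dots$ in which each occurs infinitely often, and replace each by a free resolution. Set $X^0:=k$. Given $X^l$, choose a $k$-basis of $\Hom_\sfD(P^l,X^l)$. It defines a morphism of complexes $U^l\to X^l$, where $U^l$ is a finite sum of copies of $P^l$. Let $X^{l+1}\supseteq X^l$ be its mapping cone, and set $X:=\bigcup_lX^l$.

The homology of each $X^l$ lies in degrees $0,\dots,w$. Therefore, when $P$ is a shift of a finitely generated module, one has
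\[
\Hom_\sfD(P,X)=\varinjlim_l\Hom_\sfD(P,X^l).
\]
For $P$ high, the limit is zero by construction. For $P=k$, the transition maps are injective by Proposition~\ref{pr:sort}(2), so the limit is nonzero.

Let $P$ be low. We show by induction that $\Hom_\sfD(P,X^l)=0$; the case $l=0$ is Proposition~\ref{pr:sort}(1). Consider the exact sequence
\[
\Hom_\sfD(P,X^l)\to\Hom_\sfD(P,X^{l+1})\to\Hom_\sfD(P,U^l[1])\to\Hom_\sfD(P,X^l[1]).
\]
By Proposition~\ref{pr:sort}(3), either the third term is zero, or $P=P^l[1]$ and $P^l$ has only scalar endomorphisms. In the latter case the last map is bijective, because $U^l$ was defined by a basis. Either way the second term is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Set $A:=B^\circ$, and let $R$ be its localization at the irrelevant ideal. After dividing degrees by $m$, the ring $A$ is standard graded, and its local cohomology is the Veronese of that of $B$. So $A$ is Cohen-Macaulay of dimension $d$, and its $a$-invariant is at most $b$, by \eqref{eq:numbers}. Its quotient by a linear system of parameters therefore vanishes in degrees above $b+d$. This gives
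\[
c(R)\le b+d+1=(n+1)(q-1)+3.
\]
Since $\Proj A=\Proj B$ is smooth, $R$ is regular on its punctured spectrum.

Return to the original grading. There is an isomorphism of $S$-modules
\[
\fe A\cong\bigoplus_{t=0}^{q-1}B'(t\mu)^\circ,
\]
as $B'(t\mu)^\circ=\bigoplus_jB_{(t+jq)m}$; we use it to grade $\fe A$. Thus, for $N=A$ or $N=\fe A$, each $N(jm)[i]$ with $j\in\mathbb Z$ and $0\le i\le w-1$ is a finite sum of high and low objects.

Let $X$ be as in Proposition~\ref{pr:limit}, let $X^*$ be its graded $k$-dual, and let $F$ be a bounded below free resolution of $X^*[w]$ over $S$. For a finitely generated graded $S$-module $N$, the module $\hh_i(F\otimes_SN)$ is the graded dual of $\bigoplus_j\Hom_\sfD(N(jm)[w-i],X)$. Hence the complex of free $R$-modules $G:=F\otimes_SR$ satisfies
\[
\hh_i(G)=0=\hh_i(G\otimes_R\fe R)\quad\text{for }1\le i\le w,\qquad\text{and}\qquad\hh_w(G\otimes_Rk)\ne0.
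\]

Let $M$ be the cokernel of $G_1\to G_0$. Then $G_{w+1}\to\dots\to G_0$ is the beginning of a free resolution of $M$. It follows that $\Tor^R_i(M,\fe R)=0$ for $1\le i\le w=d+n$, and that $\Tor^R_w(M,k)\ne0$. Over a Noetherian ring of dimension $d$, a module of finite flat dimension has flat dimension at most $d$; see \cite{AB}. As $w>d$, the flat dimension of $M$ is infinite.
\end{proof}

The construction in Proposition~\ref{pr:limit} has no reason to stop after finitely many steps, so it leaves the following question open.

\begin{question}
Given $p$, is there an integer $n$ such that, over every Artinian local ring $R$ of characteristic $p$, a \emph{finitely generated} module $M$ with $\Tor^R_i(M,{}^{f}\!R)=0$ for $1\le i\le n$ is free?
\end{question}

\end{document}
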